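# Optimal five-wave-packet quantum error correction and the noise limit of linear-optical codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite squeezing leaves excess noise on the output of a linear-optical quantum error-correcting code. We determine how small this noise can be. A five-wave-packet code with six beam splitters corrects an arbitrary error in any one channel. For a located error, or a large displacement at an unknown location, it adds $e^{-2r}/2$ shot-noise units per quadrature, where $r$ is the squeezing parameter. At $-3.5$ dB this raises the calculated worst-channel fidelity from 0.56, for the code demonstrated by Hao et al., to 0.90. No passive five-mode encoder with the same ancilla energy has lower worst-channel noise, even with non-Gaussian ancillas and an arbitrary decoder. We also prove that five beam splitters are necessary and sufficient for distance three. For $t$ errors in $n$ channels, the least mean noise with homodyne feedforward lies between $2te^{-2r}/(n+1-2t)$ and $2te^{-2r}/(n-2-2t)$. To leading order in $e^{-2r}$, the lower bound holds for every decoder.

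## I. Introduction

Quantum error correction (QEC) spreads a state over several carriers so that it survives damage to a few of them. For qubits, the nine-carrier code [1] was soon followed by a five-carrier code [2], the shortest that exactly corrects an arbitrary single error.

Both codes have continuous-variable (CV) versions [3,4]. The nine-wave-packet code has been realized with squeezed light and beam splitters [5]. The same resources give erasure codes [6] and secret sharing [7].

Gaussian operations cannot remove Gaussian noise [8], which calls for resources such as grid states [9]. They can remove intermittent errors, for which a channel acts as [10]

$$\rho\mapsto(1-\gamma)\rho+\gamma\,\mathcal E(\rho). \tag{1}$$

Here the disturbance $\mathcal E$ is arbitrary and occurs with probability $\gamma$. This is the model considered below.

Walker and Braunstein found a five-wave-packet encoder with seven beam splitters by numerical search [11]. Hao et al. demonstrated one with four [12]. Their code adds up to $8e^{-2r}$ shot-noise units to one quadrature, and it cannot locate a pure phase-quadrature displacement unless the encoding is changed. At infinite squeezing, maximal distance is known to be generic [13,14]. At finite squeezing, Arzani et al. selected good interferometers by random sampling [14]. They observed that the required squeezing seems to grow with the number of modes, and left its characterization open.

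Here we find the exact optimum for five wave packets, a circuit that attains it, and the minimum number of beam splitters for distance three. We then give nearly matching bounds for any number of channels and errors. The work is theoretical.

Several tools are borrowed. The optimal code combines two real Fourier codes [15] in the Calderbank–Shor–Steane manner [16], and its evenly spread signal parallels the optimal classical frames for one erasure [17]. The smallest circuit is an optical form of the triangular qudit network of Pozsgay and Wanless [18]. The single-error bound extends the commutator arguments used for amplifiers and cloners [19] and is related to limits on covariant codes [20]. The multiple-error bound is in the spirit of Delsarte's method [21].

## II. Results

### Encoding.

We use $X=a+a^\dagger$ and $P=-i(a-a^\dagger)$, so the shot-noise level is 1, and write $\sigma^2=e^{-2r}$. The ancillas $a_1,a_2$ are identical $X$-squeezed vacua and $a_3,a_4$ are identical $P$-squeezed vacua. Each component of $z=(X_1,X_2,P_3,P_4)$ has variance $\sigma^2$. With $\theta_j=2\pi j/5$, the five channels carry

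$$c_j=\frac{a_{in}}{\sqrt5}+\sqrt{\frac25}\left(a_1\cos\theta_j+a_2\sin\theta_j+a_3\cos2\theta_j+a_4\sin2\theta_j\right). \tag{2}$$

Denote a beam splitter by $B_\tau(f,g)=(\sqrt{1-\tau}\,f+\sqrt\tau\,g,\ \sqrt\tau\,f-\sqrt{1-\tau}\,g)$. Six of them produce Eq. (2):

$$\begin{aligned}
(E_+,E_-)&=B_{1/2}(a_1,a_3), & (A_1,A_2)&=B_{(5-\sqrt5)/10}(a_2,a_4),\\
(c_5,q)&=B_{4/5}(a_{in},E_+), & (S_1,S_2)&=B_{1/2}(q,E_-),\\
(c_1,c_4)&=B_{1/2}(S_1,A_1), & (c_2,c_3)&=B_{1/2}(S_2,A_2).
\end{aligned} \tag{3}$$

This follows by substitution from $\cos72^\circ=(\sqrt5-1)/4$, $\cos144^\circ=-(\sqrt5+1)/4$ and $\sin^2 36^\circ=(5-\sqrt5)/8$. We call this code the *Fourier code*.

A second code, the *minimal code*, uses five beam splitters:

$$\begin{gathered}
(A,A')=B_{1/2}(a_3,a_1),\qquad (C,C')=B_{1/2}(a_4,a_2),\qquad (c_1,c_2)=B_{1/2}(A',C'),\\
(c_3,q)=B_{2/3}(a_{in},A),\qquad (c_4,c_5)=B_{1/2}(q,C).
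\end{gathered} \tag{4}$$

It keeps the partial encoding of Ref. [12], since channels 1 and 2 carry no signal.

### Error-in.

One channel $j$ interacts in an arbitrary way with an environment that is initially independent of the ancillas. Its quadratures change by a pair of operators $e=(e_x,e_p)$. For a displacement these are numbers.

We measure the excess noise of the final output mode $b$ by

$$N=\sup_\alpha\ 2\langle(b-\alpha)^\dagger(b-\alpha)\rangle_\alpha , \tag{5}$$

where the input is the coherent state $|\alpha\rangle$. Suppose the whole process adds independent Gaussian noises of variances $N_x$ and $N_p$. Then $N=(N_x+N_p)/2$, and the coherent-state fidelity is $F=2/\sqrt{(2+N_x)(2+N_p)}$.

### Decoding.

The receiver inverts the network and measures the four originally squeezed quadratures. Let $R=(X,P)$ and $v_j=(\cos\theta_j,\sin\theta_j)$. For the Fourier code, the decoded signal and the syndrome $s=(s_x,s_p)\in\mathbb R^4$ are

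$$R_d=R_{in}+\frac e{\sqrt5},\qquad s=z+\sqrt{\frac25}\,(e_xv_j,\ e_pv_{2j}). \tag{6}$$

A code has *distance three* if no displacement of two channels shifts $R_d$ while leaving $s$ unchanged. No two of the five vectors $v_j$ are parallel, so the Fourier code has distance three.

In the minimal code, the coefficients of $(a_1,a_2)$ in $c_1,\dots,c_5$ are, up to an overall sign in each channel,

$$\left(\tfrac12,\pm\tfrac12\right),\qquad\left(\tfrac1{\sqrt3},0\right),\qquad\left(-\tfrac1{2\sqrt3},\pm\tfrac12\right).$$

The same holds for $(a_3,a_4)$. These vectors are also pairwise nonparallel, so this code has distance three too.

Appendix A proves that *no network of four or fewer beam splitters, acting on the input and four single-mode squeezed ancillas, has distance three.* The minimum is therefore five, and the circuit of Ref. [12] cannot be repaired by retuning. In that circuit, $P$ displacements of $y$ in channel 1 and of $3y$ in channel 4 have the same syndrome, while the outputs differ by $\sqrt3\,y$.

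### Syndrome measurement.

For the Fourier code, an error in channel $j$ moves $s$ within the plane $\Pi_j$ spanned by $(v_j,0)$ and $(0,v_{2j})$, as listed in Table 1. If $|s|\le4\sigma$, the receiver does nothing. Otherwise it selects the channel whose plane is nearest to $s$.

**Table 1. Syndrome directions of the Fourier code.**

| Error channel | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Direction of $s_x$ | 72° | 144° | 216° | 288° | 0° |
| Direction of $s_p$ | 144° | 288° | 72° | 216° | 0° |

Without an error, the input is returned unchanged except with probability $\Pr(\chi_4^2>16)=9\exp(-8)\approx0.003$. For a displacement $e$ in any direction, a wrong channel is selected with probability at most $\exp[-|e|^2/(53\sigma^2)]$ (Appendix B).

### Error-correction.

Having selected channel $k$, the receiver subtracts

$$L_ks=\frac1{\sqrt2}\,(v_k\cdot s_x,\ v_{2k}\cdot s_p) \tag{7}$$

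from $R_d$. For $k=j$ the error cancels as an operator:

$$R_d-L_js=R_{in}-L_jz. \tag{8}$$

Thus, for every input state, an arbitrary located error is replaced by isotropic Gaussian noise. The noise and the coherent-state fidelity are

$$N=\frac{e^{-2r}}2,\qquad F=\frac1{1+e^{-2r}/4}. \tag{9}$$

The same values are reached without knowledge of the location when the displacement is large. This is the regime of Refs. [5,12], where the faulty channel is read off from the syndrome.

A small error may be assigned to the wrong channel. Appendix B shows that the resulting damage is bounded: *for every single-channel error, of any type, size and location,*

$$N<15\,e^{-2r}. \tag{10}$$

For the code of Ref. [12], the two indistinguishable displacements given above rule out any finite bound of this kind.

In channels 3–5 of the minimal code, the signal coefficient and both syndrome vectors have magnitude $1/\sqrt3$. The analogue of Eq. (8) therefore gives $N_x=N_p=e^{-2r}$. Channels 1 and 2 need no correction. Table 2 compares the three codes.

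**Table 2. Calculated performance for a correctly located error.** Noise is in units of $e^{-2r}$.

| Code | Beam splitters | Distance three | Worst $(N_x,N_p)$ | Channel mean of $N$ | Worst $F$, 0 dB | Worst $F$, −3.5 dB |
|---|---|---|---|---|---|---|
| Hao et al. [12] | 4 | no | (2/3, 8) | 2 | 0.39 | 0.56 |
| Minimal | 5 | yes | (1, 1) | 3/5 | 0.67 | 0.82 |
| Fourier | 6 | yes | (1/2, 1/2) | 1/2 | 0.80 | 0.90 |

The first row uses the noise formulas of Ref. [12], whose measured vacuum fidelities in the two worst channels were 0.56 and 0.59. The Fourier code lowers the worst-channel $N$ by a factor $26/3$, which is equivalent to 9.4 dB of additional squeezing.

### Optimality.

Consider any passive $n$-mode interferometer acting on the input and $n-1$ ancillas. The ancillas may be in any joint state, independent of the input, with total mean photon number at most $(n-1)\sinh^2r$. One channel loses a fraction $\lambda$ of its light. The decoder is told which channel this is and may apply any trace-preserving operation. Appendix C proves that *for at least one channel*

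$$N\ge\frac{2\lambda}{n-\lambda}\,e^{-2r}. \tag{11}$$

Erasure is the case $\lambda=1$. A Gaussian random displacement of variance $\Delta$ per quadrature equals a loss $\lambda=\Delta/(\Delta+2)$ followed by amplification, so large displacements correspond to $\lambda\to1$.

For $n=5$ and $\lambda=1$, the bound equals the noise in Eq. (9). The Fourier code is therefore exactly optimal at every squeezing level. Unequal squeezing, non-Gaussian ancillas and non-Gaussian decoders cannot lower its worst-channel noise.

### Multiple errors.

Now take $n-1$ independent squeezed vacua with squeezing parameters at most $r$, and again denote their squeezed quadratures by $z$. A known set $T$ of $t<n/2$ channels is erased. A *homodyne recovery* has outputs

$$Q_T=X_{in}+g_T\cdot z,\qquad Q'_T=P_{in}+g'_T\cdot z, \tag{12}$$

with real gains chosen so that neither operator involves a channel of $T$. Equation (8) is an example. Such a recovery cancels any error on $T$, and if none exists we count its noise as infinite.

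Let $\bar N$ be the mean of $N$ over all sets $T$, and put $\Lambda=(n+1)/(n+1-2t)$. Appendix D proves that *every passive interferometer obeys*

$$\bar N\ge\frac{2t}{n+1-2t}\,e^{-2r}\qquad\text{for homodyne recovery,} \tag{13}$$

$$\bar N\ge\frac{\Lambda-1}{\cosh2r+\sqrt{\sinh^22r+\Lambda^2}}\qquad\text{for any decoder.} \tag{14}$$

The ratio of the two right-hand sides is $1+O(\Lambda^2e^{-4r})$.

Conversely, *for $n\ge2t+3$ and equal squeezing, homodyne recovery for a Haar-random interferometer gives*

$$\mathbb E\,\bar N=\frac{2t}{n-2-2t}\,e^{-2r}, \tag{15}$$

so some interferometer does at least this well (Appendix E). If the errors are large Gaussian displacements, the receiver can find $T$ from the syndrome.

For many channels of the form (1), the faulty fraction concentrates at $\gamma$. When $t/n\to\gamma<1/2$, Eqs. (13) and (15) meet, and the optimal homodyne noise is

$$\bar N_{\rm opt}\to\frac{2\gamma}{1-2\gamma}\,e^{-2r}. \tag{16}$$

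## III. Discussion

The bounds also apply to threshold secret sharing, where $n=2t+1$. Homodyne recovery then has $\bar N\ge te^{-2r}$, and Eq. (14) gives $\bar N\ge t/(e^{2r}+t+1)$ for any decoder. To keep the noise at a fixed value below 1, the factor $e^{2r}$ must grow at least linearly with the number of players. The growth observed for sampled interferometers in Ref. [14] is thus unavoidable.

The lower bounds assume a passive encoder and inputs of unrestricted amplitude. They do not constrain encoders that amplify the signal or protect only a finite-dimensional subspace. Exact optimality refers to located or large errors, and the constant in Eq. (10) is not claimed to be optimal. The calculated fidelities assume lossless optics and ideal detectors.

In summary, the least worst-channel noise of a linear-optical five-wave-packet code is $e^{-2r}/2$. It is attained with the four squeezed beams and four homodyne detectors already used in Ref. [12], and two more beam splitters in each of the encoder and decoder. For long codes with homodyne recovery, Eq. (16) gives the exact trade-off between squeezing, error rate and residual noise.

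## APPENDIX

### A. Four beam splitters are not enough

We allow arbitrary two-mode passive elements and any number of phase shifts. Suppose the code has distance three. For displacements on a pair $T$, the shift of $R_d$ is then a linear function of the shift of $s$. Hence operators $Q_T,Q'_T$ of the form (12) exist for every pair.

Call $\mu X_{in}+\nu P_{in}+g\cdot z$ a *logical quadrature* if $(\mu,\nu)\ne(0,0)$. No logical quadrature can be supported on two channels $T$. It would commute with both $Q_T$ and $Q'_T$, which forces $\mu=\nu=0$. We now construct such an operator, which gives a contradiction.

Regard the five modes as wires, and discard any element that does not mix its inputs. Remove the last beam splitter. At most three remain, so the set $\mathcal B$ of wires connected to the input has at most four members. Before the last beam splitter, the part of a logical quadrature that lies on $\mathcal B$ is itself a logical quadrature. There are three cases.

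(i) *The last beam splitter does not join $\mathcal B$ to its complement.* Choose $T$ to contain as many channels of $\mathcal B$ as possible. The part of $Q_T$ on $\mathcal B$ occupies at most two channels.

(ii) *It joins wire $2\in\mathcal B$ to wire $1\notin\mathcal B$, and $|\mathcal B|\le3$.* The operator $Q_{\{1,2\}}$ involves neither input of that beam splitter. Its part on $\mathcal B$ occupies only the channels $\mathcal B\setminus\{2\}$, of which there are at most two.

(iii) *It joins these wires, and $|\mathcal B|=4$.* Wire 1 then carries a previously untouched ancilla $a$. This ancilla enters $c_2$ with some amplitude $\eta\neq0$ and is absent from $c_3,c_4,c_5$. Choose its phase so that its $X$ quadrature is squeezed.

Let $\zeta c_2+\mathrm{h.c.}$ be the channel-2 term of $Q_{\{1,3\}}$ or $Q'_{\{1,3\}}$. The antisqueezed quadrature of $a$ must not appear, so $\zeta\eta$ is real. Both operators therefore use the same quadrature of channel 2. A nonzero real combination of them is supported on channels 4 and 5.

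### B. Errors at an unknown location

Let the error act on channel $j$, and split $s=s_\parallel+s_\perp$ along and across $\Pi_j$. The components of $s_\perp$ are the squeezed quadratures of the modes $v_j^\perp\cdot(a_1,a_2)$ and $v_{2j}^\perp\cdot(a_3,a_4)$. These modes do not enter $c_j$. Because the ancillas in each pair are identical Gaussian states, they are also independent of the two parallel modes. Hence, for any error, $s_\perp$ is a two-dimensional Gaussian of covariance $\sigma^2I$, independent of $s_\parallel$.

Let $f(s)$ be the correction applied. By Eq. (8),

$$R_{out}=R_{in}-L_jz+\delta,\qquad\delta=L_js-f(s).$$

The angle between vectors in two different planes is at least $36^\circ$. By the triangle inequality for angles, a wrong plane can be nearest only in the event

$$\mathcal A:\quad|s_\perp|\ge|s_\parallel|\tan18^\circ.$$

Fix $s_\parallel$ and set $y=|s_\parallel|^2\tan^2 18^\circ/(2\sigma^2)$. Since $|s_\perp|^2$ is exponential with mean $2\sigma^2$,

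$$\Pr(\mathcal A)=e^{-y},\qquad\mathbb E\left(|s|^2\mid\mathcal A\right)=2\sigma^2\left(1+\frac y{\sin^218^\circ}\right).$$

Because $|v_j-v_k|\le2\cos18^\circ$, we always have $|\delta|^2\le2|s|^2\cos^218^\circ$, including when $f=0$. The contribution of $\mathcal A$ to $\mathbb E|\delta|^2$ is therefore at most

$$4\sigma^2\cos^218^\circ\left(1+\frac y{\sin^218^\circ}\right)e^{-y}\le4\sigma^2\cot^218^\circ\,\exp(-\cos^218^\circ)<15.4\,\sigma^2 .$$

The maximum occurs at $y=\cos^218^\circ$.

Outside $\mathcal A$, $\delta$ vanishes unless $|s|\le4\sigma$. In that case $|\delta|^2\le8\sigma^2$ and $y\le8\tan^218^\circ<0.845$. This contributes at most $8\sigma^2(1-e^{-0.845})<4.6\,\sigma^2$. Altogether $\langle|\delta|^2\rangle<20\sigma^2$ for every input state.

For a coherent input, $a_{in}-\alpha$ annihilates the state, and $\langle|L_jz|^2\rangle=\sigma^2$. The triangle inequality gives $\sqrt{2N}\le(1+\sqrt{20})\,\sigma$, which implies Eq. (10).

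For a displacement, $s_\parallel$ is Gaussian with covariance $\sigma^2I$ and a mean of length $\sqrt{2/5}\,|e|$. Averaging $e^{-y}$ gives

$$\Pr(\mathcal A)=\cos^218^\circ\,\exp\left(-\frac{|e|^2\sin^218^\circ}{5\sigma^2}\right)\le\exp\left(-\frac{|e|^2}{53\sigma^2}\right).$$

Both contributions to $\mathbb E|\delta|^2$ are bounded and vanish as $|s_\parallel|\to\infty$. Dominated convergence then gives Eq. (9) as $|e|\to\infty$.

### C. Lower bound for a single error

Purify the ancillas and write the initial state as $\Psi_\alpha=|\alpha\rangle|\phi\rangle$, where $|\phi\rangle$ includes the vacuum mode responsible for the loss. Represent encoding, loss and decoding by an isometry $W$ that keeps the lost light as a separate mode. Put

$$\psi=W\Psi_\alpha,\qquad\chi=W(a_{in}^\dagger-\alpha^*)\Psi_\alpha,\qquad D=b-\alpha .$$

The vectors $\psi$ and $\chi$ are orthonormal. Suppose $N\le2\epsilon$ for every channel. Then $\|D\psi\|^2\le\epsilon$ and $\|D^\dagger\psi\|^2\le1+\epsilon$ for all $\alpha$.

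*Finite noise forces unit mean gain.* The mean output $\beta(\alpha)=\langle\psi|b\psi\rangle$ satisfies $|\beta-\alpha|\le\sqrt\epsilon$ and

$$\partial_\alpha\beta=\langle D^\dagger\psi|\chi\rangle\equiv G,\qquad\partial_{\alpha^*}\beta=\langle\chi|D\psi\rangle .$$

With $b$ truncated in photon number, these formulas follow from $\partial_\alpha|\alpha\rangle\langle\alpha|=(a^\dagger-\alpha^*)|\alpha\rangle\langle\alpha|$. Dominated convergence removes the truncation, with the derivatives taken in the weak sense.

Average with the weight $e^{-|\alpha|^2/V}/(\pi V)$ and integrate by parts. Since $\beta-\alpha$ is bounded,

$$\mathbb E_V\,\partial_\alpha\beta\to1,\qquad\mathbb E_V\,\partial_{\alpha^*}\beta\to0\qquad(V\to\infty). \tag{17}$$

In particular, $\sup_\alpha|G|\ge1$.

*The output commutes with the lost light.* The mode lost from channel $j$ is $\ell=u_ja_{in}+\kappa_jd_j$. Here $\kappa_j^2=1-|u_j|^2$, and $d_j$ is a normalized combination of ancilla and vacuum modes with mean photon number $m_j$. Set $H=\ell-u_j\alpha$. Since $b$ and $\ell$ are different modes, $\langle D^\dagger\psi|H^\dagger\psi\rangle=\langle H\psi|D\psi\rangle$. Written out, this is

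$$u_j^*G=\kappa_j\langle Wd_j\Psi_\alpha|D\psi\rangle-\kappa_j\langle D^\dagger\psi|Wd_j^\dagger\Psi_\alpha\rangle .$$

The vector $Wd_j^\dagger\Psi_\alpha$ is orthogonal to $\chi$ and has squared norm $m_j+1$. The part of $D^\dagger\psi$ orthogonal to $\chi$ has squared norm at most $1+\epsilon-|G|^2$. Hence

$$|u_j||G|\le\kappa_j\left[\sqrt{m_j\epsilon}+\sqrt{(m_j+1)(1+\epsilon-|G|^2)}\right].$$

Using $\sup|G|\ge1$, we obtain

$$|u_j|^2\le\epsilon\,\kappa_j^2\,\varphi(m_j),\qquad\varphi(m)=\left(\sqrt m+\sqrt{m+1}\right)^2 .$$

*Sum over channels.* Unitarity of the interferometer gives

$$\sum_j|u_j|^2=\lambda,\qquad\sum_j\kappa_j^2=n-\lambda,\qquad\sum_j\kappa_j^2m_j\le\lambda(n-1)\sinh^2r\le(n-\lambda)\sinh^2r .$$

The function $\varphi(m)=2m+1+2\sqrt{m(m+1)}$ is increasing and concave, and $\varphi(\sinh^2r)=e^{2r}$. Jensen's inequality yields $\lambda\le\epsilon(n-\lambda)e^{2r}$, which is Eq. (11).

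### D. Lower bounds for multiple errors

Absorb phases into the interferometer so that ancilla $k$ is squeezed in $X_k$, with $0\le r_k\le r$. Let $\xi$ be the vector of all $2n$ centered quadratures. For real vectors, define $\omega$ by $[w\cdot\xi,w'\cdot\xi]=2i\,\omega(w,w')$. A passive network preserves $\omega$ and the Euclidean norm, so both can be evaluated in input or in channel coordinates.

*Reduction to linear recoveries.* Consider any decoder for $T$ with finite noise $N_T$. We claim that there are two operators that involve no channel of $T$,

$$w_T\cdot\xi=X_{in}+\sum_k(g_kX_k+h_kP_k),\qquad w'_T\cdot\xi=P_{in}+\sum_k(g'_kX_k+h'_kP_k),$$

whose coefficients satisfy

$$\tfrac12\sum_k\left[e^{-2r_k}(g_k^2+g_k'^2)+e^{2r_k}(h_k^2+h_k'^2)\right]\le N_T . \tag{18}$$

For a homodyne recovery this is Eq. (12), with $h=h'=0$.

In general, use the notation of Appendix C with $\alpha=(x+ip)/2$. Since $\Psi_\alpha$ is a pure Gaussian state, the vectors $(w\cdot\xi)\Psi_\alpha$ with real $w$ form a complex subspace. Define $w(\alpha)$ and $w'(\alpha)$ by projecting $W^\dagger(X_{out}-x)\psi$ and $W^\dagger(P_{out}-p)\psi$ onto it. These vectors have three properties.

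1. Projection does not increase norms, so $\langle(w\cdot\xi)^2\rangle+\langle(w'\cdot\xi)^2\rangle\le2+2N_T$.
2. Any quadrature $y\cdot\xi$ of an erased channel commutes with $X_{out}$, so their correlation is real. That correlation equals $\langle(y\cdot\xi)(w\cdot\xi)\rangle$, whose imaginary part is $\omega(y,w)$. Thus $w$ vanishes on $T$, and likewise $w'$.
3. Input displacements are generated by $P_{in}$ and $X_{in}$. The signal components of $w$ are therefore $(\partial_x,\partial_p)\langle X_{out}\rangle$, and those of $w'$ are $(\partial_x,\partial_p)\langle P_{out}\rangle$.

Average $w$ and $w'$ over $\alpha$ as in Eq. (17), and take a convergent subsequence as $V\to\infty$. Properties 1 and 2 persist by convexity. The signal components become $(1,0)$ and $(0,1)$, which account for the term 2 in property 1. This proves the claim.

*An operator on erasure patterns.* Give real functions of $T$ the inner product $\langle f,f'\rangle=\operatorname{mean}_T f(T)f'(T)$. Identify $T$ with the state of $n$ spins-$\frac12$ that has the spins in $T$ down. The spin projection is $M=n/2-t>0$. With $J$ the total spin, define the real symmetric operator

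$$K=(-1)^{n/2-J}\,\frac{2J+1}{2M+1}.$$

The constant function has $J=n/2$, so $\langle1,K1\rangle=\|K\|=\Lambda$.

Functions that vanish whenever $j\in T$ correspond to states with spin $j$ up. For these, use a basis in which the other spins have definite total spin $I$. The restriction of $K$ is diagonal in this basis, because $K$ conserves $I$ and its multiplicity label. The Clebsch–Gordan weights of $J=I\pm\frac12$ are $(I+\frac12\pm M)/(2I+1)$. The diagonal entries are therefore

$$\pm\frac{(I+\frac12+M)(2I+2)-(I+\frac12-M)\,2I}{(2I+1)(2M+1)}=\pm1 .$$

Hence $|\langle f,Kf'\rangle|\le\|f\|\|f'\|$ whenever both functions vanish on all sets containing $j$.

*The bound.* Consider

$$S=\sum_j\left(\langle w_{jx},Kw'_{jp}\rangle-\langle w_{jp},Kw'_{jx}\rangle\right),$$

where each coefficient is regarded as a function of $T$. This is a linear combination of the numbers $\omega(w_T,w'_{T'})$, so it has the same form in both coordinate systems.

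In channel coordinates, the $j$th coefficients vanish when $j\in T$. Thus

$$S\le\tfrac12\operatorname{mean}_T\left(|w_T|^2+|w'_T|^2\right)=1+\tfrac12\sum_k\left(\|g_k\|^2+\|h_k\|^2+\|g'_k\|^2+\|h'_k\|^2\right).$$

In input coordinates, the signal contributes $\langle1,K1\rangle$. Thus

$$S\ge\Lambda-\Lambda\sum_k\left(\|g_k\|\|h'_k\|+\|g'_k\|\|h_k\|\right).$$

If $h=h'=0$, these inequalities and Eq. (18) give $\Lambda-1\le e^{2r}\bar N$, which is Eq. (13).

In general, let $\mu=\cosh2r+\sqrt{\sinh^22r+\Lambda^2}$. This is the largest eigenvalue of $\begin{pmatrix}e^{2r}&\Lambda\\\Lambda&e^{-2r}\end{pmatrix}$, and it increases with $r$. For real $g,h$ we therefore have

$$g^2+h^2+2\Lambda gh\le\mu\left(e^{-2r_k}g^2+e^{2r_k}h^2\right).$$

Applying this to the pairs $(\|g_k\|,\|h'_k\|)$ and $(\|g'_k\|,\|h_k\|)$ gives $\Lambda-1\le\mu\bar N$, which is Eq. (14).

### E. Random interferometers

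Let $c=Ua$ with $U$ Haar-distributed and $n\ge2t+3$. Index 0 denotes the signal, and all ancillas are squeezed in $X$.

Almost surely, the $2t+2$ quadrature displacements of any $t+1$ channels have linearly independent syndromes. Indeed, their Gram determinant is a real-analytic function on the connected group $U(n)$. It is not identically zero, since one can form $t+1$ two-mode squeezed pairs and send one half of each down the chosen channels. It therefore vanishes only on a null set, as in the genericity argument of Ref. [14].

For $y\in\mathbb R^n$, the operator $\sum_ky_kX_k$ avoids $T$ exactly when $(Uy)_j=0$ for all $j\in T$. These $2t$ independent real conditions define a subspace $Y$ of dimension $n-2t$. It is uniformly oriented, because $U$ and $UO$ have the same law for every real orthogonal $O$.

Let $\zeta$ be the squared length of the projection of $(1,0,\dots,0)$ onto $Y$. Then $\zeta$ has the $\mathrm{Beta}(n/2-t,\,t)$ distribution. The least value of $|y|^2$ on $Y$ with $y_0=1$ is $1/\zeta$. The best gains therefore satisfy

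$$\mathbb E|g_T|^2=\mathbb E\,\zeta^{-1}-1=\frac{n-2}{n-2-2t}-1=\frac{2t}{n-2-2t}.$$

Multiplying the signal column of $U$ by $i$ preserves the Haar measure, so the same holds for $g'_T$. This proves Eq. (15).

Finally, let $\Sigma_T$ be the space of syndromes produced by displacements on $T$. By the independence shown above, $\Sigma_T\cap\Sigma_{T'}$ is a proper subspace of $\Sigma_T$ for every other set $T'$ of size $t$. Apply Gaussian displacements of variance $\Delta$ on $T$. As $\Delta\to\infty$, the distance from $s$ to each $\Sigma_{T'}$ diverges in probability, while its distance to $\Sigma_T$ is at most $|z|$. The nearest subspace thus identifies $T$ with probability tending to one, and the output state tends to that of the located case.
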